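\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\title{Bipartite graphs of large girth with few hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1996, Thomassen proved that in hamiltonian bipartite graphs of minimum degree at least $4$, the number of hamiltonian cycles tends to infinity with the girth. He conjectured the same for minimum degree $3$. We disprove this conjecture: for every $g$ there are infinitely many bipartite graphs of minimum degree $3$ and girth at least $g$ with exactly $16$ hamiltonian cycles. They have maximum degree $4$, and the number of their vertices of degree $4$ is bounded by a function of $g$.

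We also consider the degree condition imposed on only one of the two parts. For this version we find the exact answer: the minimum number of hamiltonian cycles is $4$, however large the girth is required to be.
\end{abstract}

\section{Introduction}

\subsection{The number of hamiltonian cycles in bipartite graphs}

All graphs below are finite and simple. Let $h(G)$ be the number of hamiltonian cycles of a graph $G$, where cycles are counted as sets of edges. The {\em girth} of $G$ is the length of a shortest cycle in $G$.

Smith (see~\cite{Tutte}) proved that each edge of a cubic graph lies on an even number of hamiltonian cycles. Thomason~\cite{Thomason} extended this to graphs in which all degrees are odd. Minimum degree $3$ alone does not force a second hamiltonian cycle, as Entringer and Swart~\cite{ES} showed. For bipartite graphs, it does. Thomassen~\cite{Thomassen} proved that a bipartite graph $G$ with $h(G)=1$ has a vertex of degree $2$ in each part, and he derived the following bound.

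\begin{thm}[Thomassen~\cite{Thomassen}]\label{deg4}
If $G$ is a hamiltonian bipartite graph of minimum degree at least $4$ and girth $g$, then $h(G)\geq (3/2)^{g/8}$.
\end{thm}

For minimum degree $3$, he proposed the following.\footnote{We paraphrase Theorem~\ref{deg4} and Conjecture~\ref{conj} without having checked the original wording. Our proofs do not use either statement.}

\begin{conj}[Thomassen~\cite{Thomassen}]\label{conj}
There is a function $f$ with $f(g)\to\infty$ as $g\to\infty$ such that every hamiltonian bipartite graph $G$ of minimum degree $3$ and girth $g$ has $h(G)\geq f(g)$.
\end{conj}

Many constructions of graphs with few hamiltonian cycles are known. Fleischner~\cite{Fleischner} found graphs of minimum degree $4$ with $h(G)=1$. Thomassen and Zamfirescu~\cite{TZ} found infinitely many $4$-regular $4$-connected hamiltonian graphs with $h(G)$ bounded; see also~\cite{GJLSZ}. Graphs of minimum degree $3$ with $h(G)=1$ can be triangle-free~\cite{Seamone}, and can have girth $5$, as shown by Royle (see~\cite{GMZ}) and in recent work of Wind~\cite{Wind}. These last examples are necessarily not bipartite. We know of no earlier construction that keeps $h(G)$ bounded in bipartite graphs of minimum degree $3$ while the girth grows.

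\subsection{Counterexamples of arbitrarily large girth}

Our main result is that Conjecture~\ref{conj} is false, even for graphs that are very close to being cubic.

\begin{thm}\label{main}
For every integer $g\geq 4$, there are infinitely many bipartite graphs $G$ of girth at least $g$ such that $h(G)=16$, every vertex of $G$ has degree $3$ or $4$, and at most $2^{3g+4}$ vertices have degree $4$.
\end{thm}

So the degree condition in Theorem~\ref{deg4} cannot be lowered, even if we replace $(3/2)^{g/8}$ by any other function tending to infinity. Our graphs are not regular, and we do not decide whether the conjecture holds for cubic graphs.

We write {\em $(X,Y)$-bigraph} for a bipartite graph with parts $X$ and $Y$. The main step is a version of Theorem~\ref{main} in which only the vertices of $X$ must have degree at least $3$. This version has an exact answer.

\begin{thm}\label{oneside}
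Every hamiltonian $(X,Y)$-bigraph in which all vertices of $X$ have degree at least $3$ has at least $4$ hamiltonian cycles. For every integer $g\geq 4$, there are infinitely many such bigraphs of girth at least $g$ with exactly $4$ hamiltonian cycles.
\end{thm}

In particular, the minimum of $h(G)$ over hamiltonian bipartite graphs of minimum degree $3$ and girth at least $g$ is between $4$ and $16$ for every $g$.

We start from a bigraph $F$ with $h(F)=4$ that has many vertices of degree $2$. We then order the vertices of degree $2$ and give each of those in $X$ a third edge that points forward in the order. No hamiltonian cycle can use such an edge. The order leaves enough freedom to keep the girth large by joining only distant vertices, a standard idea that goes back to Erd\H{o}s and Sachs~\cite{ErdosSachs}. Finally, we take two copies of the resulting graph and join their remaining vertices of degree $2$.

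Section~\ref{sec:frame} describes $F$, and Section~\ref{sec:pointers} describes edges that can be added to $F$ without creating hamiltonian cycles. We prove Theorem~\ref{oneside} in Section~\ref{sec:oneside} and Theorem~\ref{main} in Section~\ref{sec:main}.

\section{Switches and the frame}\label{sec:frame}

From now on, we fix integers $g\geq 4$ and $L\geq g$. Different values of $L$ will give graphs of different orders.

A {\em link of level $j$} is a path whose length is $2L$ if $1\leq j\leq g+1$, and is $2$ if $j\geq g+2$. We call the link {\em long} in the first case and {\em short} in the second. The interior vertices of a link are always new vertices at the time the link is added.

A {\em switch of depth $j$} is a graph with a {\em root}, a {\em left end} and a {\em right end}, defined recursively. A switch of depth $0$ is a single vertex, which plays all three roles. For $j\geq 1$, a switch $W$ of depth $j$ is obtained from disjoint switches $W'$ and $W''$ of depth $j-1$ as follows:
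\begin{enumerate}
\item[(a)] join the roots of $W'$ and $W''$ by a link $P$ of level $j$;
\item[(b)] add a new vertex $z$ adjacent to the right end of $W'$ and to the left end of $W''$.
\end{enumerate}
The root of $W$ is $z$, its left end is the left end of $W'$, and its right end is the right end of $W''$. The {\em subswitches} of $W$ are $W$ itself and the subswitches of $W'$ and $W''$.

The root of a subswitch of depth $i$ is a {\em node of level $i$}. Every vertex of $W$ is either a node or an interior vertex of a link. There are $2^{j-i}$ nodes of level $i$ and $2^j-1$ links in $W$. The edges added in the steps~(b) form a path through all $2^{j+1}-1$ nodes, from the left end to the right end. We call it the {\em spine} of $W$. Along the spine, nodes of level $0$ alternate with nodes of positive level.

Each switch $W$ has hamiltonian paths $Q_\ell(W)$ and $Q_r(W)$ from its root to its left and right end, respectively. In depth $0$ they consist of one vertex. In positive depth,
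\begin{itemize}
\item $Q_r(W)$ starts at $z$, follows $Q_r(W')$ backward, then $P$, and then $Q_r(W'')$;
\item $Q_\ell(W)$ starts at $z$, follows $Q_\ell(W'')$ backward, then $P$, and then $Q_\ell(W')$.
\end{itemize}

The {\em frame} $F$ consists of disjoint switches $W_1,W_2$ of depth $g$ and $W_3,W_4$ of depth $3g$, four more vertices $p,u_1,u_2,u_3$, and the following connections:
\begin{itemize}
\item a link $P_{12}$ of level $g+1$ between the roots of $W_1$ and $W_2$;
\item a link $P_{34}$ of level $3g+1$ between the roots of $W_3$ and $W_4$;
\item the edges $pu_1$, $pu_2$, $pu_3$;
\item one edge from each end of each $W_i$, going to the vertex given in this table.
\end{itemize}
\[
\begin{array}{l|cccc}
 & W_1 & W_2 & W_3 & W_4\\ \hline
\text{left end} & u_1 & u_1 & u_3 & u_1\\
\text{right end} & u_2 & u_2 & u_3 & u_3
\end{array}
\]

Every link of level $j$ has even length and joins two nodes of level $j-1$. Therefore $F$ is an $(X,Y)$-bigraph in which $X$ contains $p$ and the nodes of level $0$, while $Y$ contains $u_1,u_2,u_3$ and the nodes of positive level. The interior vertices of links have degree $2$, the vertices $u_1$ and $u_3$ have degree $4$, and all other vertices have degree $3$.

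A {\em subswitch of $F$} is a subswitch of one of $W_1,\ldots,W_4$. Exactly three edges of $F$ leave a subswitch $W$. Its {\em root edge} is the edge at its root that belongs to a link outside $W$. Its {\em left edge} and {\em right edge} are the other two, at its left and right end. In the notation above, the two edges added in step~(b) are the right edge of $W'$ and the left edge of $W''$.

\begin{lemma}\label{switch}
Let $H$ be obtained from $F$ by adding edges, let $C$ be a hamiltonian cycle of $H$, and let $W$ be a subswitch of $F$. Suppose that $C$ uses no added edge with an endpoint in $W$. If $W$ has depth $0$, suppose also that $C$ contains its root edge. Then $C$ contains the root edge of $W$ and exactly one of its left and right edges. Moreover, $C$ traverses $W$ along $Q_\ell(W)$ in the first case and along $Q_r(W)$ in the second.
\end{lemma}

\begin{proof}
We use induction on the depth. In depth $0$, the statement says only that a vertex has degree $2$ in $C$.

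Let $W$ be built from $W'$, $W''$, $P$ and $z$. Only two edges are available to $C$ at each interior vertex of $P$, so $P\subseteq C$. In particular, $C$ contains the root edges of $W'$ and $W''$, and the induction hypothesis applies to both of them.

If $C$ contained both the right edge of $W'$ and the left edge of $W''$, then these edges together with $Q_r(W')$, $P$ and $Q_\ell(W'')$ would form a cycle contained in $C$ that misses $p$. This is impossible. Only three edges are available at $z$, so $C$ contains the root edge of $W$ and exactly one of these two edges.

Suppose that it contains the right edge of $W'$ and not the left edge of $W''$. By induction, $C$ then avoids the left edge of $W'$, contains the right edge of $W''$, and contains $Q_r(W')$ and $Q_r(W'')$. Thus $C$ traverses $W$ along $Q_r(W)$, contains the right edge of $W$, and avoids its left edge. The other case is symmetric.
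\end{proof}

\begin{lemma}\label{four}
$h(F)=4$.
\end{lemma}

\begin{proof}
Every hamiltonian cycle $C$ of $F$ contains $P_{12}$ and $P_{34}$. By Lemma~\ref{switch}, it contains a path $R_{12}$ that covers $W_1\cup P_{12}\cup W_2$ and is determined by the choice of the left or right edge for each of $W_1$ and $W_2$. It contains a similar path $R_{34}$ for $W_3\cup P_{34}\cup W_4$.

The two edges of $C$ that leave $R_{12}$ go to distinct vertices, since otherwise they would close a cycle missing $p$. So one goes to $u_1$ and the other to $u_2$, which can happen in two ways. Similarly, the two edges that leave $R_{34}$ go to distinct vertices. The one at $W_3$ goes to $u_3$, in one of two ways, and so the one at $W_4$ goes to $u_1$. Now $u_1$ has two edges of $C$, and hence $C$ contains $u_2pu_3$.

Conversely, each of these $2\cdot 2$ choices gives a hamiltonian cycle $u_1R_{12}u_2pu_3R_{34}u_1$, and the four cycles are distinct.
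\end{proof}

\section{Edges that lie on no hamiltonian cycle}\label{sec:pointers}

List the links of $F$ in order of nondecreasing level, and list the interior vertices of each link from one end to the other. This gives a linear order $\prec$ on the interior vertices of all links. Call an interior vertex of a link a {\em stub} if it belongs to $X$. The stubs are exactly the vertices of $X$ with degree $2$ in $F$.

Let $a$ be a stub on a link of level $j$. A {\em pointer from $a$} is a new edge $ab$, where $b\in Y$ is not adjacent to $a$ in $F$ and one of the following holds:
\begin{enumerate}
\item[(i)] $b$ is an interior vertex of a link, and $a\prec b$;
\item[(ii)] $b$ is a node of level at least $j$;
\item[(iii)] $b=u_2$.
\end{enumerate}

\begin{lemma}\label{pointers}
If $H$ is obtained from $F$ by adding any set of pointers, then no hamiltonian cycle of $H$ uses a pointer. Hence $h(H)=4$.
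\end{lemma}

\begin{proof}
Suppose that a hamiltonian cycle $C$ uses a pointer. Let $a$ be the first stub under $\prec$ such that $C$ uses a pointer from $a$, and let $j$ be the level of its link $P$. We show that $C$ contains $av$ for each of the two neighbors $v$ of $a$ on $P$. Then $a$ has degree at least $3$ in $C$, a contradiction.

\textbf{Case 1:} $v$ is an interior vertex of $P$. By~(i), every pointer at $v$ comes from a stub $a'\prec v$. Also $a'\neq a$, because $av\in E(F)$. Since $a$ and $v$ are consecutive under $\prec$, it follows that $a'\prec a$. So $C$ uses no pointer at $v$, and must use both edges of $P$ at $v$.

\textbf{Case 2:} $v$ is an end of $P$. Then $v$ is the root of a subswitch $W$ of depth $j-1$, and $av$ is the root edge of $W$. Since $v\in Y$, this depth is positive. All links and nodes of $W$ have level at most $j-1$. By~(i) and~(ii), every pointer with an endpoint in $W$ comes from a stub on a link of level at most $j-1$. Such stubs precede $a$, so $C$ uses none of these pointers. By Lemma~\ref{switch}, $C$ contains $av$.

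The last assertion now follows from Lemma~\ref{four}.
\end{proof}

\section{Bigraphs with degree $3$ in one part}\label{sec:oneside}

We now add one pointer from each stub. We use two simple facts. Adding an edge between vertices at distance at least $g$ creates no cycle shorter than $g$. Also, in a graph of maximum degree at most $4$, the number of vertices at distance less than $g$ from a given vertex is at most
\begin{equation}\label{ball}
1+4(1+3+\cdots+3^{g-2})<3^g<\tfrac12\, 4^g.
\end{equation}

We begin with the short links. The only interior vertex of a short link is a stub. For each short link other than $P_{34}$, join this stub to the root $z$ that was added together with the link. Join the stub of $P_{34}$ to $u_2$. These edges are pointers of types~(ii) and~(iii). Let $H_0$ be the resulting bigraph.

The vertices of degree $4$ in $H_0$ are $u_1,u_2,u_3$ and the $4^g-2$ nodes of level at least $g+2$. The $4^g$ nodes of level $g+1$ still have degree $3$.

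\begin{claim}\label{girth0}
The girth of $H_0$ is at least $g$.
\end{claim}

\begin{proof}
Suppose that $Z$ is a cycle of length less than $g$. The interior vertices of long links have degree $2$ in $H_0$, and long links have length $2L>g$. So $Z$ avoids all these vertices. Delete them.

The root edge at a node of level at most $g$ belongs to a long link, so every such node now has degree $2$. Each of these nodes lies on the spine of a subswitch of depth $g$. A cycle through one node of that spine therefore contains all its $2^{g+1}-1>g$ nodes. So $Z$ also avoids the nodes of level at most $g$. Delete them too.

What remains consists of the nodes of level at least $g+1$, the stubs of short links, and $p,u_1,u_2,u_3$. No edge of a spine remains. Each remaining stub inside $W_3$ or $W_4$ is adjacent exactly to the root of one subswitch and to the roots of its two halves $W'$ and $W''$. Thus the remaining parts of $W_3$ and $W_4$ are trees. The stub of $P_{34}$ joins these two trees to the star with center $p$ and leaves $u_1,u_2,u_3$, by one edge to each of the three. The result is a tree, and it cannot contain $Z$.
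\end{proof}

\begin{lemma}\label{half}
We can add pointers to $H_0$ to obtain an $(X,Y)$-bigraph $H$ such that
\begin{enumerate}
\item[(a)] $H$ has girth at least $g$, and $h(H)=4$;
\item[(b)] all vertices of $X$ have degree $3$, and all vertices of $Y$ have degree $2$, $3$ or $4$;
\item[(c)] the number $q$ of vertices of degree $2$ equals the number of vertices of degree $4$, and satisfies $4^g+1\leq q\leq 2^{3g+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We process the stubs of long links in decreasing order under $\prec$, keeping the girth at least $g$ and the maximum degree at most $4$. Both conditions hold for $H_0$.

Let $a$ be the current stub. Let $B$ be the set of vertices $b\in Y$ in the interior of long links with $a\prec b$. The {\em targets} of $a$ are the vertices of $B$ and the nodes of level $g+1$. Every stub that has already been processed has a neighbor in $B$ on its own link. Indeed, we can take the preceding interior vertex of that link, or the following one if the stub comes first on its link. Hence at most $2|B|$ stubs have been processed.

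In $H_0$, the sum of $4-d(b)$ over all targets $b$ of $a$ is $2|B|+4^g$. Each processed stub has reduced this sum by at most $1$, so it is still at least $4^g$. Each term is at most $2$, and so at least $4^g/2$ targets currently have degree at most $3$. By~\eqref{ball}, one of them is at distance at least $g$ from $a$. Join $a$ to such a target, choosing one of degree $2$ if possible. The new edge is a pointer of type~(i) or~(ii), and both conditions are preserved.

Let $H$ be the final graph. Then~(b) holds, and~(a) follows from Lemma~\ref{pointers}.

Since $H$ is hamiltonian, $|X|=|Y|$. So the average degree in $Y$ is $3$, and there are equally many vertices of degrees $2$ and $4$. Already $H_0$ has $4^g+1$ vertices of degree $4$, which gives the lower bound in~(c).

For the upper bound, let $K$ be the number of long links. Vertices of $X$ and $Y$ alternate on each link. Therefore every initial segment of $\prec$ contains at most $K$ more vertices of $Y$ than stubs. If every stub of a long link was joined to a target of degree $2$, this gives $q\leq K$.

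Otherwise, let $a$ be the last processed stub that was joined to a target of degree $3$. At that moment, all vertices of degree $2$ in its set $B$ were at distance less than $g$ from $a$. By~\eqref{ball}, there were fewer than $3^g$ of them. Afterwards, each stub preceding $a$ under $\prec$ reduced the number of vertices of degree $2$ in $Y$ by one. Hence $q\leq 3^g+K$.

The frame has fewer than $2^{g+1}+2^{3g+1}$ links, so in both cases $q\leq 3^g+2^{g+1}+2^{3g+1}\leq 2^{3g+2}$.
\end{proof}

For the lower bound in Theorem~\ref{oneside} we need two classical parity results. They are not used in the proof of Theorem~\ref{main}.

\begin{thm}[Thomason~\cite{Thomason}]\label{lollipop}
Let $yx$ be an edge of a graph $G$ with at least three vertices. The number of hamiltonian paths of $G$ that start with $y,x$ and end at a vertex of even degree in $G-y$ is even.
\end{thm}

\begin{thm}[Bos\'ak~\cite{Bosak}]\label{bosak}
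If $G$ is a cubic bipartite graph, then $h(G)$ is even.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{oneside}]
The graphs given by Lemma~\ref{half} for $L=g,g+1,\ldots$ prove the second statement.

For the first, let $G$ be a hamiltonian $(X,Y)$-bigraph with all degrees in $X$ at least $3$. After deleting edges outside one hamiltonian cycle, we may assume that these degrees are exactly $3$. Let $yx$ be an edge with $y\in Y$. A hamiltonian path that starts with $y,x$ ends in $X$, and its last vertex has even degree in $G-y$ if and only if it is adjacent to $y$. By Theorem~\ref{lollipop}, every edge lies on an even number of hamiltonian cycles.

If $h(G)\in\{1,2\}$, then some edge lies on exactly one hamiltonian cycle, a contradiction. If $h(G)=3$, then every edge lies on none or two of them. The union of the three cycles is then a cubic bipartite graph with exactly three hamiltonian cycles, contrary to Theorem~\ref{bosak}.
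\end{proof}

\section{Bigraphs with minimum degree $3$}\label{sec:main}

\subsection{Joining two copies}

Let $H$ and $q$ be as in Lemma~\ref{half}. Fix a vertex $w\in Y$ of degree $2$, and let $v_1,v_2\in X$ be its neighbors. Let $S\subseteq Y$ be the set of the other vertices of degree $2$. Then $|S|=q-1\geq 4^g$.

Take a disjoint copy $H'$ of $H$, and use primes for the copies of its vertices and sets. Let $G_0$ be the union of $H-w$ and $H'-w'$ together with the edges $v_1v_1'$ and $v_2v_2'$. This graph is bipartite, with parts
\[
X\cup (Y'-\{w'\})\qquad\text{and}\qquad (Y-\{w\})\cup X'.
\]
Every vertex of $G_0$ has the same degree as in $H$ or $H'$. A cycle of $G_0$ that meets both copies contains a $v_1,v_2$-path of $H-w$ and a $v_1',v_2'$-path of $H'-w'$, each of length at least $g-2$. So $G_0$ has girth at least $g$.

\begin{lemma}\label{glue}
If $G$ is obtained from $G_0$ by adding any edges between $S$ and $S'$, then $G$ is bipartite and $h(G)=16$.
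\end{lemma}

\begin{proof}
The sets $S$ and $S'$ lie in different parts of $G_0$, so $G$ is bipartite.

Let $C$ be a hamiltonian cycle of $G$. Let $e_X$ and $e_Y$ be the numbers of its edges that go to the second copy from $X$ and from $Y-\{w\}$, respectively. Counting the edges of $C$ inside $H-w$ from both sides gives
\[
2|X|-e_X=2(|Y|-1)-e_Y.
\]
Since $|X|=|Y|$, this means that $e_X=e_Y+2$. But $v_1v_1'$ and $v_2v_2'$ are the only edges from $X$ to the second copy. Hence $C$ contains both of them, and $e_Y=0$.

Thus $C$ consists of these two edges, a hamiltonian $v_1,v_2$-path of $H-w$, and a hamiltonian $v_1',v_2'$-path of $H'-w'$. Conversely, any two such paths give a hamiltonian cycle of $G$. Since $w$ has degree $2$, the number of these paths in each copy is $h(H)=4$. Therefore $h(G)=16$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
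The vertices of degree $2$ in $G_0$ are those of $S\cup S'$. We add edges between $S$ and $S'$ in two rounds, keeping the maximum degree at most $4$ and the girth at least $g$.

In the first round, take the vertices of $S$ in turn. Join each to a vertex of $S'$ that currently has degree at most $3$ and is at distance at least $g$ from it. Before each step, fewer than $|S|$ edges have been added, so fewer than $|S|/2$ vertices of $S'$ have degree $4$. More than $|S|/2\geq 4^g/2$ vertices of $S'$ are available, and by~\eqref{ball} one of them is far enough away.

After this round, all vertices of $S$ have degree $3$. Each vertex of $S'$ has received at most two of the $|S|$ new edges, so at most $|S|/2$ vertices of $S'$ still have degree $2$.

In the second round, take these vertices in turn. Join each to a vertex of $S$ that currently has degree $3$ and is at distance at least $g$ from it. Before each step, fewer than $|S|/2$ vertices of $S$ have been used in this round. So~\eqref{ball} again shows that a suitable vertex exists.

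The resulting graph $G$ has girth at least $g$, and all its degrees are $3$ or $4$. By Lemma~\ref{glue}, it is bipartite and $h(G)=16$. The number of its vertices of degree $4$ is at most
\[
2q+2|S|<4q\leq 2^{3g+4}.
\]
This bound does not depend on $L$, while the order of $G$ increases with $L$. Hence we obtain infinitely many such graphs.
\end{proof}

\end{document}
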